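\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Unbiased shifts on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider independent, identically distributed random variables indexed by a finitely generated group. An \emph{unbiased shift} is a random site $T$ from which one sees the same random field, except that the variable at the origin has a prescribed new law. The standard example is the choice of an extra head in a field of coin tosses. We prove that on every transient group, every target law whose density has an exponential moment is embedded by an unbiased shift with $\BP\{|T|>r\}\le Ce^{-cb_r}$, where $b_r$ is the volume of the ball of radius $r$. For extra heads this is optimal up to the constants. On recurrent groups $|T|$ has infinite mean. This answers a question of Holroyd and Peres. The optimal tail is attained without extra randomness whenever a non-randomised shift exists at all. We also obtain Poisson allocations of optimal tail on every transient regular cover of a compact manifold.
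\end{abstract}

\maketitle

\section{Introduction and main results}\label{sintro}

Let $G$ be an infinite, finitely generated group with identity $e$, and let $X=(X_y)_{y\in G}$ be independent random elements of a Borel space with common law $\mu$. For $t\in G$ put $(\theta_tX)_y:=X_{ty}$. Let $\nu\neq\mu$ be a second law. We call a random element $T$ of $G$ an \emph{unbiased shift embedding $\nu$} if the coordinates of $\theta_TX$ are independent, the coordinate at $e$ has law $\nu$, and all others have law $\mu$. We allow $T$ to use extra randomness, and call it \emph{non-randomised} if it is a measurable function of $X$. As $G$ is countable, $\nu$ must have a density $f$ with respect to $\mu$.

If the $X_y$ are coin tosses showing heads with probability $p$, and $\nu$ is concentrated on heads, then $T$ is an \emph{extra head scheme}. If the $X_y$ are Poisson with mean one and $f(k)=k$, then $T$ finds an extra point in a Poisson process on $G$.

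The name comes from Last, M\"orters and Thorisson \cite{LMT}, who were guided by the extra head problem in solving the corresponding embedding problem for two-sided Brownian motion. They characterised unbiased shifts by a balancing property, constructed them, and studied how small they can be. On groups, existence and characterisation are part of the general theory in \cite{Thor,HP,LT}. The aim of this paper is to settle the question of size.

Fix a finite symmetric generating set. Write $|y|$ for the word length, $B_r:=\{y:|y|\le r\}$, and $b_r$ for the cardinality of $B_r$. No extra head scheme can do better than the nearest head, so that
\begin{equation}\label{hole}
\BP\{|T|>r\}\ge(1-p)^{b_r}.
\end{equation}
Our main result says that this obstruction determines the optimal tail as soon as simple random walk on $G$ is transient. By Varopoulos' theorem, this covers all groups except the finite extensions of $\Z$ and $\Z^2$; see \cite{Woess}.

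\begin{theorem}\label{main1}
Suppose that $\int e^{af}\,d\mu<\infty$ for some $a>0$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is transient;
\item[(ii)] some unbiased shift embedding $\nu$ satisfies $\BE|T|<\infty$;
\item[(iii)] some unbiased shift embedding $\nu$ satisfies, for constants $c,C>0$,
\begin{equation}\label{opt}
\BP\{|T|>r\}\le Ce^{-cb_r},\qquad r\ge0.
\end{equation}
\end{itemize}
\end{theorem}

The bound \eqref{opt} is optimal up to the constants whenever $f$ vanishes with positive probability, for the same reason as in \eqref{hole}. This includes both examples above. The exponential moment is necessary for (iii); see \eqref{necessary}.

For extra heads on $\Z^d$ the answer is classical. Liggett \cite{Lig} and Holroyd and Liggett \cite{HL} showed that $\BE|T|^{d/2}=\infty$ for $d=1,2$, and that the exponent $d/2$ is sharp. For $d\ge3$, Holroyd and Peres \cite{HP} derived \eqref{opt} from a transportation theorem of Talagrand \cite{Tal}, and they asked for the optimal tail on other groups. Recently Spinka and Yakir \cite{SY} found the optimal matching distance for Poisson processes on non-amenable unimodular transitive graphs. We know of no earlier result of this kind for amenable groups such as the Heisenberg group, the lamplighter groups or the groups of intermediate growth. Our proof does not use \cite{Tal} or \cite{SY}, and Section~\ref{spoly} contains a short proof of the theorem of Holroyd and Peres.

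The shifts in \cite{LMT} are functions of the path. On a group, a non-randomised shift can only exist if $f$ is integer-valued (see Lemma~\ref{char}), which for coins means that $1/p$ is an integer. This is the only obstacle to attaining \eqref{opt} without extra randomness.

\begin{theorem}\label{main2}
Suppose that $G$ is transient and that $f$ is integer-valued with an exponential moment. Then there is a non-randomised unbiased shift embedding $\nu$ and satisfying \eqref{opt}.
\end{theorem}

In particular, on every transient Cayley graph there is a factor matching of optimal tail between the vertices and a Poisson process. The results of \cite{SY} also cover matchings between two random processes, which we do not treat. Theorem~\ref{main2} follows from Theorem~\ref{main1} by rounding. For this we use a theorem of Bowen, Kun and Sabok \cite{BKS}, in the way Tim\'ar \cite{Tim} did in $\R^d$, and an argument of Lyons and Nazarov \cite{LN}.

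Our last result concerns continuous space. For $M=\R^d$, $d\ge3$, allocations with the following tail were constructed by Mark\'o and Tim\'ar \cite{MT}. Further examples are the hyperbolic spaces and the geometries Nil and Sol.

\begin{theorem}\label{main3}
Let $M$ be a connected regular cover of a closed Riemannian manifold, with transient deck group $G$. Let $\Pi$ be a Poisson process on $M$ with intensity measure $\vol$. Then there is a map $\tau\colon M\to\Pi$, depending measurably and $G$-equivariantly on $\Pi$, such that every point of $\Pi$ has a preimage of volume one and
\[
\BP\{\dist_M(z,\tau(z))>r\}\le C\exp\bigl(-c\vol B_M(z,r)\bigr),\qquad z\in M,\ r\ge0.
\]
\end{theorem}

To prove Theorem~\ref{main1} we spread the weight $f(X_y)$ over a ball around $y$, and remove the remaining imbalance by a bounded flow. Building flows from averages over growing scales is an old idea; see \cite{AKT,MU}. Here the radius of the ball is selected by a slowly varying random partition of unity, so that large radii occur only near rare defects. For groups of polynomial growth this is enough.

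In general $b_{r/2}$ may be a small power of $b_r$, so we cannot afford to lose a constant factor in the radius. The flow must then begin along the same long edges that spread the weight. We achieve this with a random walk whose environment is one half of the field and which transports the fluctuations of the other half. Its heat kernel is controlled uniformly in the radius by the structure theory of approximate groups \cite{BGT} and a matrix concentration inequality.

Section~\ref{sprelim} introduces transport rules and flows. Section~\ref{spoly} treats groups of polynomial growth. Section~\ref{swalk} proves the heat kernel bound, and Section~\ref{ssuper} uses it to complete the proof of Theorem~\ref{main1}. Theorems~\ref{main2} and \ref{main3} are proved in Sections~\ref{sfactor} and \ref{smanifold}.

\section{Preliminaries on transport rules and flows}\label{sprelim}

With a view to Section~\ref{smanifold}, we allow $|\cdot|$ to be any \emph{length function}. By this we mean a map $G\to\{0,1,2,\dots\}$ that vanishes only at $e$, satisfies $|h^{-1}|=|h|$ and $|hh'|\le|h|+|h'|$, has finite balls, and obeys
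\begin{equation}\label{length}
B_r\subset B_1^{\Lambda r},\qquad b_{r+1}\le\Lambda b_r,\qquad r\ge0,
\end{equation}
for some integer $\Lambda$. Word lengths are length functions. Note that $b_r$ is strictly increasing and at most $\Lambda^r$. Put $\dist(x,y):=|x^{-1}y|$, $B(x,r):=xB_r$, and
\[
P_r(x,y):=b_r^{-1}\I\{\dist(x,y)\le r\}.
\]
The matrix $P_r$ is symmetric and stochastic. We write $Kg(x):=\sum_yK(x,y)g(y)$, and say that $K$ has \emph{range} $r$ if it vanishes when $\dist(x,y)>r$.

Set
\[
w_y:=f(X_y),\qquad \eta_y:=w_y-1.
\]
We assume throughout that $w_e$ has an exponential moment. Constants $c,C>0$ may change from line to line. Unless stated otherwise they depend only on $G$, the length function and the law of $w_e$.

We give each site an independent uniform \emph{colour} in $\{1,2\}$, and call $X_y$ together with the colour the \emph{label} of $y$. A \emph{kernel} is a measurable function $K(\omega;x,y)$ of the labels $\omega$ with $K(\omega;tx,ty)=K(\theta_t\omega;x,y)$. Invariance of the law of $\omega$ gives the mass transport principle $\BE K(e,y)=\BE K(y^{-1},e)$. In particular, for $K\ge0$,
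\[
\tail_K(r):=\BE\sum_{|y|>r}K(e,y)=\BE\sum_{|x|>r}K(x,e).
\]
A \emph{transport rule} is a kernel $\pi\ge0$ with row sums $\sum_y\pi(x,y)=1$ and column sums $\sum_x\pi(x,y)=w_y$, almost surely. The following characterisation is standard \cite{HP,LT}; it is the counterpart of \cite[Theorem 1.2]{LMT}.

\begin{lemma}\label{char}
If $\pi$ is a transport rule and $T$ has conditional law $\pi(e,\cdot)$ given the labels, then $T$ is an unbiased shift embedding $\nu$. Conversely, if $T$ is such a shift, then $\pi(e,t):=\BP\{T=t\mid X\}$ defines a transport rule that is a function of $X$. In both cases $\BP\{|T|>r\}=\tail_\pi(r)$.
\end{lemma}

\begin{proof}
Let $\pi\ge0$ be any kernel with row sums one, and let $T$ have conditional law $\pi(e,\cdot)$. For measurable $h\ge0$, mass transport gives
\[
\BE h(\theta_TX)=\BE\Bigl[h(X)\sum_x\pi(x,e)\Bigr].
\]
By definition, $T$ is an unbiased shift embedding $\nu$ if and only if the left side equals $\BE[h(X)w_e]$ for all $h$.
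\end{proof}

Since $\pi\le1$, every unbiased shift satisfies
\begin{equation}\label{necessary}
\BP\{|T|>r\}\ge\BE(w_e-b_r)_+.
\end{equation}
In view of \eqref{length}, the bound \eqref{opt} therefore forces an exponential moment.

Write $\dv F(x):=\sum_y(F(x,y)-F(y,x))$. A \emph{flow} is a kernel $j\ge0$. It has \emph{load} at most $\kappa$ if almost surely all its row and column sums are at most $\kappa$.

\begin{lemma}\label{correct}
Let $\pi'\ge0$ be a kernel with column sums $w$ and row sums $1+\dv j$, where $j$ is a flow of load at most one. Then there is a transport rule $\pi$, a function of $\pi'$ and $j$, with
\[
\tail_\pi(r+s)\le\tail_{\pi'}(r)+\tail_j(s),\qquad r,s\ge0.
\]
If $\pi(x,y)>0$, then $\pi'(x',y)>0$ for some $x'$ with $x'=x$ or $j(x',x)>0$.
\end{lemma}

\begin{proof}
Let $\rho:=1+\dv j$ and $K(x',x):=j(x',x)+\I\{x=x'\}(1-\sum_zj(z,x))$. Then $K\ge0$ has row sums $\rho$ and column sums one. Put
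\[
\pi(x,y):=\sum_{x':\rho(x')>0}\frac{K(x',x)\,\pi'(x',y)}{\rho(x')}.
\]
This is a transport rule. If $\dist(x,y)>r+s$, then $\dist(x',y)>r$ or $\dist(x',x)>s$, and mass transport gives the tail bound.
\end{proof}

A random function $g$ on $G$ has \emph{cost} at most $\kappa$ if $g=\dv j$ for a flow $j$ of range one and load at most $\kappa$. Cost is unchanged when $g$ is replaced by $-g$, and it is countably subadditive.

For each $h\in G$ fix a shortest word in $B_1$ representing $h$. It defines a \emph{canonical path} from $x$ to $xh$ for every $x$. To \emph{route} a kernel $F$ means to send the mass $|F(x,y)|$ along the canonical path from $x$ to $y$, backwards if $F(x,y)<0$. The resulting flow has range one and divergence $\dv F$.

\begin{lemma}\label{cost}
{\rm(a)} If $F$ is a kernel with $|F(x,xh)|\le a(h)$ for all $x,h$, where $a$ is deterministic, then $\dv F$ has cost at most $2\Lambda\sum_h|h|a(h)$.

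{\rm(b)} If $g$ is equivariant and $|g(x)-g(y)|\le\delta$ whenever $\dist(x,y)\le r$, then $g-P_rg$ has cost at most $\Lambda r\delta$.
\end{lemma}

\begin{proof}
Given $h\ne e$ and $i\le\Lambda|h|$, a site is the $i$th vertex of the path from $x$ to $xh$ for at most one $x$. This gives (a). For (b) take $F(x,y)=\frac12P_r(x,y)(g(x)-g(y))$.
\end{proof}

Finally we record a form of Bernstein's inequality; compare \cite{Jan}. We use the norm $\|Z\|_\psi:=\inf\{K>0:\BE e^{|Z|/K}\le2\}$.

\begin{lemma}\label{bern}
Let $(Z_x)$ be finitely many centred random variables with $\|Z_x\|_\psi\le K$, which can be split into $q$ classes, each consisting of independent variables. Let $0\le\phi(x)\le a$ and $\sum_x\phi(x)\le1$. Then, with a universal $c>0$,
\[
\BP\Bigl\{\Bigl|\sum_x\phi(x)Z_x\Bigr|>tK\Bigr\}\le2\exp\Bigl(-\frac{ct^2}{qa}\Bigr),\qquad 0<t\le1.
\]
\end{lemma}

\begin{proof}
We have $\BE e^{\lambda Z_x/K}\le e^{C\lambda^2}$ for $|\lambda|\le c$. H\"older's inequality over the classes gives $\BE\exp(\lambda\sum_x\phi(x)Z_x/K)\le\exp(C\lambda^2qa)$ for $|\lambda|qa\le c$. Take $\pm\lambda$ to be a small multiple of $t/(qa)$.
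\end{proof}

If each $Z_x$ is a function of the labels in $B(x,s)$, then greedy colouring allows $q=b_{2s}$.

\section{Groups of polynomial growth}\label{spoly}

If $G$ is virtually nilpotent, then $b_r\asymp r^d$ for an integer $d$, and $G$ is transient exactly when $d\ge3$; see \cite{Woess}. We begin with the recurrent case, adapting the argument given for $\R^2$ in \cite{HPPS}.

\begin{proposition}\label{recurrent}
If $b_r\le Cr^2$ for all $r\ge1$, then every unbiased shift embedding $\nu$ has $\BE|T|=\infty$.
\end{proposition}

\begin{proof}
Suppose $\BE|T|<\infty$. Routing the rule $\pi$ of Lemma~\ref{char} gives a flow $j$ of range one with integrable entries and $\dv j=-\eta$. Let $n_r$ be the number of pairs $(x,y)$ with $x\in B_r$, $y\notin B_r$ and $\dist(x,y)=1$. Then $\sum_{x\in B_r}\eta_x$ is the sum of $j(y,x)-j(x,y)$ over these pairs, and it has mean zero.

Approximate the entries of $j$ within $\varepsilon$ in $L^1$ by bounded equivariant functions of finitely many labels. After centring, the approximating sum has variance at most $C_\varepsilon n_r$. Hence
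\[
\BE\Bigl|\sum_{x\in B_r}\eta_x\Bigr|\le4\varepsilon n_r+\sqrt{C_\varepsilon n_r}.
\]
As $\nu\ne\mu$, the central limit theorem shows that the left side is at least $c\sqrt{b_r}$ for large $r$. On the other hand, $\sqrt{b_{r+1}}-\sqrt{b_r}\le C$ for infinitely many $r$. For these $r$ we have $n_r\le b_1(b_{r+1}-b_r)\le C\sqrt{b_r}$. This is a contradiction for small $\varepsilon$.
\end{proof}

\begin{theorem}\label{poly}
If $b_r\asymp r^d$ with $d\ge3$, then there is a transport rule with $\tail_\pi(r)\le Ce^{-cr^d}$.
\end{theorem}

\begin{proof}
The assertion is unaffected by passing to the word length with respect to $B_1$, so we may assume that canonical paths are geodesics. Let $\Phi_{-1}$ be the identity and $\Phi_k:=P_{2^k}\Phi_{k-1}$. Then $\Phi_k$ is doubly stochastic, has range $2^{k+1}$, and has entries at most $C2^{-kd}$. We shall choose $\varepsilon>0$ small and $k_0$ large at the end. Constants in probability bounds may depend on them, and constants in load bounds do not.

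\emph{Step 1: choice of radii.} Let $\cZ_i$ be the set of $x$ such that, for some $k\ge i$ and $z\in B(x,2^{k+1})$,
\[
|\Phi_k\eta(z)|>\varepsilon2^{-5(k-i)/4}\qquad\text{or}\qquad\Phi_k|\eta|(z)>3.
\]
Since $\BE|\eta_e|\le2$ and $d>5/2$, Lemma~\ref{bern} gives
\begin{equation}\label{polybad}
\BP\{x\in\cZ_i\}\le C\sum_{k\ge i}2^{kd}\exp\bigl(-c2^{id}2^{(k-i)(d-5/2)}\bigr)\le C\exp(-c2^{id}).
\end{equation}
Put $\gamma_{k_0-1}:=0$ and
\[
\gamma_k(y):=1\wedge\inf_{i\ge k}8^{-i}\dist(y,\cZ_i),\qquad \chi_k:=\gamma_k-\gamma_{k-1},\qquad k\ge k_0.
\]
Then $\gamma_k$ is $8^{-k}$-Lipschitz and increases with $k$. By \eqref{polybad}, $\BP\{\gamma_k(y)<1\}\le C\exp(-c2^{kd})$, so the $\chi_k$ form a partition of unity. Define
\[
\pi'(x,y):=\sum_{k\ge k_0}\Phi_k(x,y)\chi_k(y)w_y.
\]
Its column sums are $w$, and $\tail_{\pi'}(2^{k+1})\le\BE[w_e(1-\gamma_k(e))]$. By the Cauchy--Schwarz inequality, $\tail_{\pi'}(r)\le Ce^{-cr^d}$.

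\emph{Step 2: the row sums.} Let $g_k:=\Phi_k(\gamma_k\eta)$ and $J(v):=\min\{i\ge k_0:v\notin\cZ_i\}$. We claim that, for $z\in B(v,2^{k+1})$,
\begin{equation}\label{gk}
|g_k(z)|\le8\cdot4^{-k}+\varepsilon2^{-5(k-J(v))/4}\,\I\{k\ge J(v)\}.
\end{equation}
If $\gamma_k$ vanishes on $B(z,2^{k+1})$, then $g_k(z)=0$. Otherwise this ball contains a point outside $\cZ_k$, so $|\Phi_k\eta(z)|\le\varepsilon\le1$ and $\Phi_k|\eta|(z)\le3$. The Lipschitz property then gives
\[
|g_k(z)|\le\gamma_k(z)|\Phi_k\eta(z)|+6\cdot4^{-k}.
\]
If $k<J(v)$, then $\gamma_k(v)=0$ and $\gamma_k(z)\le2\cdot4^{-k}$. If $k\ge J(v)$, use $v\notin\cZ_{J(v)}$. This proves \eqref{gk}.

Now $\Phi_k(\chi_k\eta)=g_k-P_{2^k}g_{k-1}$, and $g_k\to0$ pointwise. Hence the row sums of $\pi'$ are
\begin{equation}\label{polyrows}
1+\sum_{k\ge k_0}(\Phi_k\chi_k-\chi_k)+\sum_{k\ge k_0}(g_k-P_{2^{k+1}}g_k).
\end{equation}
Write $\Phi_k\chi_k-\chi_k=\sum_{i=0}^k(P_{2^i}-I)\Phi_{i-1}\chi_k$. The function $\Phi_{i-1}\chi_k$ is within $C2^i8^{-k}$ of $\chi_k$, so it varies by at most $C2^i8^{-k}$ over distance $2^i$. By Lemma~\ref{cost}(b), the first sum in \eqref{polyrows} has cost at most $C2^{-k_0}$.

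\emph{Step 3: a flow with long jumps.} The second sum in \eqref{polyrows} is the divergence of the flow obtained by routing the kernels $P_{2^{k+1}}(z,y)g_k(z)$. We reduce its load by letting the mass skip vertices.

Take $U$ uniform on $[0,1)$. On a path $v_0,\dots,v_m$, declare the two ends to be \emph{stops}. Declare $v_l$ to be a stop also if
\[
U+\sum_{i=1}^{l}2^{-J(v_i)}\qquad\text{and}\qquad U+\sum_{i=1}^{l-1}2^{-J(v_i)}
\]
have different integer parts, which has probability $2^{-J(v_l)}$. Send the mass of the path directly from each stop to the next, and average over $U$. This gives a flow $j$ with the same divergence. By the counting in Lemma~\ref{cost} and by \eqref{gk}, its row and column sums at $v$ are at most
\[
\sum_{k\ge k_0}\bigl(2+2^{k+1-J(v)}\bigr)\max_{z\in B(v,2^{k+1})}|g_k(z)|\le C(2^{-k_0}+\varepsilon).
\]

Suppose that two consecutive stops are at distance $m\ge2$. The values of $2^{-J}$ at the $m-1$ vertices between them add up to less than one, so $2^J\ge m$ at one of these vertices. Hence \eqref{polybad} gives
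\[
\tail_j(r)\le C\sum_{m>r}b_m\,\BP\{2^{J(e)}\ge m\}\le Ce^{-cr^d},\qquad r\ge1.
\]
Choose $\varepsilon$ and $k_0$ so that the total load of the flows in Steps 2 and 3 is at most one, and apply Lemma~\ref{correct}.
\end{proof}

\section{Spread-out random walks in a random environment}\label{swalk}

In this section and the next, $G$ is not virtually nilpotent. We use the following consequence of a theorem of Breuillard, Green and Tao \cite[Corollary 11.2]{BGT}.

\begin{theorem}\label{bgt}
For every $K$ there is an $s$ such that $|A^2|\ge K|A|$ for every finite set $A\subset G$ containing $B_s$.
\end{theorem}

In particular $b_{2r}/b_r\to\infty$. Thus for every $D$ and all large $r$,
\begin{equation}\label{growth}
b_r\ge r^D\qquad\text{and}\qquad b_{r^3}\ge r^Db_{2r^2}.
\end{equation}

Let $(v_y)_{y\in G}$ be i.i.d.\ with values in $[0,1]$ and mean $\kappa>0$. Fix $r$, write $P:=P_r$, and define
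\begin{equation}\label{defQ}
Hu(x):=\sum_yP(x,y)v_y\bigl(u(x)-Pu(y)\bigr),\qquad Q:=I-H.
\end{equation}
Then $Q$ is a symmetric stochastic matrix of range $2r$. With $\Var_y(u):=P(u^2)(y)-(Pu(y))^2$ we have
\[
\langle u,Hu\rangle=\sum_yv_y\Var_y(u),\qquad \cE(u):=\sum_y\Var_y(u)=\langle u,(I-P^2)u\rangle.
\]
In particular $0\le H\le I$ on $\ell^2(G)$. The point of the next result is that both the bound and the exceptional probability involve the full volume $b_r$.

\begin{proposition}\label{heat}
For every $D\ge2$ there are $c,C>0$, depending also on $D$ and $\kappa$, with the following property. Let $r$ be large, $1\le N\le\sqrt{b_r}/r$ and $x\in G$. With probability at least $1-e^{-cb_r}$,
\[
(Q^mP)(x,y)\le\frac{C}{(m+1)^D\,b_r}\qquad\text{for all }y\in G\text{ and }0\le m\le N.
\]
\end{proposition}

We first prove a Nash inequality that is uniform in $r$. The averaging at the end of its proof goes back to Coulhon and Saloff-Coste \cite{CSC}.

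\begin{lemma}\label{nash}
For every $D$ there is a $C$ such that, for all large $r$, all $\lambda\ge1$ and all finitely supported $u$,
\[
\|u\|_2^2\le C\lambda\,\cE(u)+C\lambda^{-D}b_r^{-1}\|u\|_1^2.
\]
\end{lemma}

\begin{proof}
Take $s$ from Theorem~\ref{bgt} with $K=4^D$. Let $r\ge s\ge1$ and $\delta:=\Lambda^{-s}/3$. Put $u_h(y):=u(yh)$ and $\Delta(h):=\|u_h-u\|_2$. Then $\Delta$ is subadditive and $\|u_g-u_{g'}\|_2=\Delta(g^{-1}g')$. Since
\[
\cE(u)=b_r^{-1}\sum_{g\in B_r}\|u_g-Pu\|_2^2,
\]
the set $V:=\{g\in B_r:\|u_g-Pu\|_2^2\le\cE(u)/\delta\}$ misses at most $\delta b_r$ elements of $B_r$. On $W:=V^{-1}V$ we have $\Delta\le2\sqrt{\cE(u)/\delta}$.

Let $h\in B_s$. Of the $b_{r-s}\ge3\delta b_r$ elements $g\in B_{r-s}$, at most $2\delta b_r$ have $g\notin V$ or $gh\notin V$. Hence $h\in W$. Theorem~\ref{bgt} now shows that $W_k:=W^{2^k}$ has at least $4^{Dk}b_r/2$ elements. The average of $u_h$ over $h\in W_k$ has norm at most $\|u\|_1|W_k|^{-1/2}$, and it is within $C2^k\sqrt{\cE(u)}$ of $u$. Choose $k$ with $4^k\le\lambda<4^{k+1}$.
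\end{proof}

\begin{proof}[Proof of Proposition~\ref{heat}]
\emph{Step 1: Nash's argument.} Fix $y$ and let $u_k:=Q^kP\delta_y$. These are probability vectors, and $\|u_0\|_2^2=1/b_r$. Suppose that
\begin{equation}\label{compare}
\langle u,Hu\rangle\ge\tfrac\kappa2\,\cE(u)
\end{equation}
holds for $u=u_0,\dots,u_{m-1}$. As $I-Q^2\ge H$, Lemma~\ref{nash} with exponent $4D$ gives, for $k<m$,
\[
\|u_k\|_2^2-\|u_{k+1}\|_2^2\ge\frac c\lambda\Bigl(\|u_k\|_2^2-\frac{C}{\lambda^{4D}b_r}\Bigr).
\]
Therefore $\|u_m\|_2^2\le(e^{-cm/\lambda}+C\lambda^{-4D})/b_r$. With $\lambda=\sqrt{m+1}$ we obtain
\begin{equation}\label{l2}
\|u_m\|_2^2\le C(m+1)^{-2D}/b_r.
\end{equation}

\emph{Step 2: each term of $\cE$ is small.} Step 1 applies to $v\equiv1$, for which $Q=P^2$. It yields
\[
P^{2m+2}(z,y)=\langle P\delta_z,P^{2m}P\delta_y\rangle\le C(m+1)^{-D}/b_r.
\]
So the Green function $\Gamma:=\sum_{m\ge0}P^{2m}$ satisfies $\Gamma(z,y)\le\I\{z=y\}+C/b_r$. Let $u$ be finitely supported and $g:=u\I_{B(y,r)}$. Then
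\[
\langle g,\Gamma g\rangle\le\|g\|_2^2+C\|g\|_1^2/b_r\le C\|g\|_2^2.
\]
The Cauchy--Schwarz inequality for the form $I-tP^2$, with $t\uparrow1$, gives $\|g\|_2^4=\langle g,u\rangle^2\le\langle g,\Gamma g\rangle\cE(u)$. Hence $\|g\|_2^2\le C\cE(u)$. It follows that $\cE$ is positive definite on finitely supported functions and that
\begin{equation}\label{leverage}
\Var_y(u)\le\frac{C}{b_r}\,\cE(u).
\end{equation}

\emph{Step 3: comparison of the two forms.} We argue as in spectral sparsification \cite{SS}. The matrix Chernoff bound \cite[Theorem 1.1]{Tropp} implies the following. Suppose that finitely many independent positive semidefinite operators on an $n$-dimensional inner product space have norms at most $\varrho$, and that their expectations add up to $\kappa I$. Then their sum is at least $\frac\kappa2I$ with probability at least $1-ne^{-\kappa/(8\varrho)}$.

Apply this to the forms $v_y\Var_y$ on the space of functions supported in $B(x,4rN+2r)$, with inner product $\cE$. Here $n\le\Lambda^{6\sqrt{b_r}}$, and $\varrho=C/b_r$ by \eqref{leverage}. So with probability at least $1-e^{-cb_r}$, inequality \eqref{compare} holds for all such functions. We work on this event. Then \eqref{l2} holds for all $m\le N$ and $y\in B(x,2rN+r)$, and for other $y$ we have $u_m(x)=0$.

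\emph{Step 4: the pointwise bound.} We have $Qu(x)=(1-Pv(x))u(x)+\langle q,u\rangle$, where
\[
q(z):=\sum_{z'}P(x,z')v_{z'}P(z',z).
\]
Since $q\le1/b_r$ and $\|q\|_1\le1$, we have $\|q\|_2\le b_r^{-1/2}$. Moreover $Pv(x)\ge\langle\delta_x,H\delta_x\rangle\ge\kappa/4$ by \eqref{compare}. Thus
\[
u_{k+1}(x)\le(1-\kappa/4)\,u_k(x)+C(k+1)^{-D}/b_r,\qquad u_0(x)\le1/b_r.
\]
Iteration gives the claim.
\end{proof}

\section{Groups of superpolynomial growth}\label{ssuper}

\begin{theorem}\label{super}
If $G$ is not virtually nilpotent, then there is a transport rule with $\tail_\pi(r)\le Ce^{-cb_r}$.
\end{theorem}

We again choose radii by a partition of unity $(\chi_r)$. The walk of Section~\ref{swalk} will make the fluctuations at radius $r$ so small that flows of range one can remove them. These flows must carry noise that has been multiplied by $\chi_r$, which itself depends on the noise. To control this dependence we group the radii into widely separated generations.

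Let $N_1$ be a large integer, and put
\[
N_{n+1}:=N_n^{20},\qquad L_n:=N_n^{10},\qquad I_n:=\{r:N_{n+1}\le b_r<N_{n+2}\},\qquad r_n:=\min I_n.
\]
Constants below do not depend on $n$ or $N_1$, and all estimates are for sufficiently large $N_1$. By \eqref{length} and \eqref{growth},
\begin{equation}\label{scales}
b_{r_{n+1}}\le\Lambda N_n^{400},\qquad r_{n+1}\le N_n^{1/4},\qquad L_n\le\sqrt{b_r}\quad\text{for }r\in I_n.
\end{equation}

For $i\in\{1,2\}$ let
\[
\eta^i_y:=\eta_y\I\{y\text{ has colour }i\},\qquad v^i_y:=(w_y\wedge1)\I\{y\text{ does not have colour }i\}.
\]
Let $H_{r,i}$ and $Q_{r,i}$ be given by \eqref{defQ} with environment $v^i$. If we condition on all colours and on the $X_y$ at sites not of colour $i$, then $Q_{r,i}$ is fixed, while the $\eta^i_y$ are independent and centred.

We say that $r\in I_n$ \emph{fails} at $x$ if $P_r|\eta|(x)>3$, or if
\begin{equation}\label{fail}
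|Q_{r,i}^mP_r\eta^i(x)|>\tfrac14(m+1)^{-7}\qquad\text{for some }i\text{ and some }0\le m\le N_n.
\end{equation}
This event depends only on the labels in $B(x,N_n^2)$. Proposition~\ref{heat} with $D=15$, together with Lemma~\ref{bern} applied conditionally, gives
\begin{equation}\label{failprob}
\BP\{r\text{ fails at }x\}\le e^{-cb_r}+C\sum_{m\ge0}e^{-c(m+1)b_r}\le Ce^{-cb_r}.
\end{equation}
For $r\in I_n$ define the kernel
\[
A_r(x,y):=\sum_{i=1}^2(Q_{r,i}^{N_n}P_r)(x,y)\,\eta^i_y.
\]
It has range $N_n^2$ and mean zero, and its row $A_r(x,\cdot)$ depends only on the labels in $B(x,N_n^2)$. Its column $y$ has sum $\eta_y$ and $\ell^1$-norm $|\eta_y|$. By the conditional Jensen inequality, $\||A_r|1(x)\|_\psi\le C$. Here $|K|1(x):=\sum_y|K(x,y)|$.

We now define sets $\cZ_r$, $r\in I_n$, and kernels $R_n$ by induction on $n$, starting from $R_0:=0$. The set $\cZ_r$ marks the places where a radius of at least $r$ is needed. Put $\cZ_{r_1}:=G$. For $r>r_1$ let $\cZ_r$ be the set of sites at which $r-1$ fails. If $r=r_n$ with $n\ge2$, we also include in $\cZ_r$ all $x$ with
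\begin{equation}\label{test}
|R_{n-1}1(x)|>N_n^{-4}\qquad\text{or}\qquad|R_{n-1}|1(x)>N_n.
\end{equation}
For $r\in I_n$ set
\[
\beta_r(y):=1\wedge\Bigl(2-\frac{\dist(y,\cZ_r)}{L_n}\Bigr)_+,\qquad
\chi'_r:=\beta_r\prod_{s\in I_n,\,s>r}(1-\beta_s),\qquad
\alpha_n:=\prod_{s\in I_n}(1-\beta_s).
\]
Then $\alpha_n+\sum_{r\in I_n}\chi_r'=1$ and $\alpha_1=0$. Finally, put
\begin{equation}\label{recursion}
\begin{gathered}
S_n(x,y):=R_{n-1}(x,y)\alpha_n(y)+\sum_{r\in I_n}A_r(x,y)\chi'_r(y),\\
M_n:=\BE S_n,\qquad R_n:=P_{N_n^3}(S_n-M_n).
\end{gathered}
\end{equation}
One should think of $R_n1$ as the imbalance that would remain after generation $n$ if no later generation were needed.

The following properties hold by induction on $n$.
\begin{itemize}
\item $S_n$ has range $N_n^2$, and $R_n$ has range $2N_n^3$.
\item For $r\in I_n$, the event $\{x\in\cZ_r\}$ depends only on the labels in $B(x,N_n^2)$. The row $R_n(x,\cdot)$ depends only on those in $B(x,3L_n)\subset B(x,N_{n+1}^2)$.
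\item $S_n$ and $R_n$ have column sums $\eta$, and $\BE R_n=0$. The kernel $M_n$ is deterministic, so $M_n(x,y)$ depends only on $x^{-1}y$. Its column sums, and hence its row sums, vanish.
\end{itemize}
Write $\|M_n\|:=\sum_x|M_n(x,e)|$.

\begin{lemma}\label{induct}
There is a $c_0>0$ such that, for all $n$ and $y$,
\begin{itemize}
\item[(a)] $\BP\{\beta_r(y)>0\}\le e^{-c_0b_r}$ for $r\in I_n\setminus\{r_1\}$;
\item[(b)] $\|M_n\|\le N_n^{-5}$;
\item[(c)] $\BP\bigl\{|R_n1(y)|>N_{n+1}^{-4}\text{ or }|R_n|1(y)>N_{n+1}\bigr\}\le\exp(-N_n^{500})$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that the lemma holds for all earlier generations, and write $N:=N_n$.

(a) By \eqref{failprob}, \eqref{scales} and part (c) for $n-1$, we have $\BP\{x\in\cZ_r\}\le Ce^{-cb_r}$, where $c$ is determined by \eqref{failprob} and $\Lambda$. The ball $B(y,2L_n)$ has at most $\Lambda^{2\sqrt{b_r}}$ elements, so (a) holds with $c_0=c/2$.

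(b) The columns at $e$ of $S_n$ and $R_{n-1}$ have $\ell^1$-norm at most $|\eta_e|+\sum_{m<n}\|M_m\|\le|\eta_e|+1$. Suppose that $\beta_r(e)=0$ for all $r\in I_n\setminus\{r_1\}$. Then $S_n(\cdot,e)$ equals $R_{n-1}(\cdot,e)$ if $n\ge2$, and $A_{r_1}(\cdot,e)$ if $n=1$. Both kernels have mean zero. By (a) and the Cauchy--Schwarz inequality, $\|M_n\|\le Ce^{-cN_{n+1}}\le N^{-5}$.

(c) Let
\[
Y(z):=|R_{n-1}|1(z)+\sum_{r\in I_n}|A_r|1(z).
\]
This depends only on the labels in $B(z,N^2)$, and
\begin{equation}\label{abs}
|R_n|1\le P_{N^3}Y+\|M_n\|.
\end{equation}
The same inequality for earlier generations gives $\|Y(z)\|_\psi\le Cr_{n+1}\le N$. We apply Lemma~\ref{bern} with $q=b_{2N^2}$ and $a=1/b_{N^3}$, noting that $1/(qa)\ge N^{1000}$ by \eqref{growth}. It shows that $P_{N^3}Y(y)\le4N$ except with probability $2\exp(-cN^{1000})$. By \eqref{abs} this takes care of $|R_n|1(y)$.

Since $M_n1=0$, we have $R_n1(y)=P_{N^3}S_n1(y)$. This involves the functions $\beta_s$, $s\in I_n$, only on $B(y,2N^3)$. Define $\beta_s^\circ$ like $\beta_s$, but with $\cZ_s\setminus B(y,L_n/2)$ in place of $\cZ_s$. The functions $\beta_s^\circ$ depend only on labels outside $B(y,2N^3)$. Moreover, on $B(y,2N^3)$ each $\beta_s$ is either identically one or equal to $\beta_s^\circ$, according as $\cZ_s$ does or does not meet $B(y,L_n/2)$.

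There are at most $2^N$ ways to make these choices. Fix one of them, and let $Z(z)$ be $S_n1(z)$ computed with the chosen functions in place of the $\beta_s$. Condition on the labels outside $B(y,2N^3)$. Then the coefficients $\alpha_n$ and $\chi_r'$ in \eqref{recursion} are deterministic and lie in $[0,1]$. For $z\in B(y,N^3)$, the variable $Z(z)$ is therefore centred, is bounded in modulus by $Y(z)$, and depends only on the labels in $B(z,N^2)$. Lemma~\ref{bern} with $K=N$ and $t=N^{-81}$ gives
\[
\BP\bigl\{|P_{N^3}Z(y)|>N^{-80}\bigr\}\le2\exp(-cN^{838}).
\]
As $N^{-80}=N_{n+1}^{-4}$, a union bound over the choices completes the proof.
\end{proof}

Now define
\[
\bar\alpha_n:=\prod_{m>n}\alpha_m,\qquad \chi_r:=\chi_r'\bar\alpha_n=\beta_r\prod_{s>r}(1-\beta_s),\qquad r\in I_n.
\]
By Lemma~\ref{induct}(a), almost surely only finitely many $\beta_s(y)$ are non-zero at each $y$. As $\beta_{r_1}=1$, it follows that $\sum_r\chi_r=1$. For $r\in I_n$, the functions $\chi_r$ and $\bar\alpha_{n-1}$ have Lipschitz constant at most $\sum_{m\ge n}|I_m|/L_m\le N_n^{-9}$. Also
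\begin{equation}\label{nofail}
\chi_r(y)>0\quad\Longrightarrow\quad r\text{ fails nowhere in }B(y,L_n),
\end{equation}
because $\chi_r(y)>0$ implies $\beta_{r+1}(y)<1$.

\begin{lemma}\label{near}
For $r\in I_n$ there is a kernel $\pi_r\ge0$ of range $r$, with column sums $\chi_rw$, whose row sums differ from $\chi_r+A_r\chi_r$ by a function of cost at most $CN_n^{-5}$. Moreover, $\|A_r\chi_r\|_\infty\le7N_n^{-7}$.
\end{lemma}

\begin{proof}
We drop the indices $r$ and $n$. First we claim that, for $m\le N$ and $\dist(x,y)\le r$,
\begin{equation}\label{comm}
\bigl|Q_i^mP(\chi\eta^i)(x)-\chi(y)\,Q_i^mP\eta^i(x)\bigr|\le3N^{-7}.
\end{equation}
The row $(Q_i^mP)(x,\cdot)$ is supported in $B(y,N^2)$. If $\chi$ vanishes on this ball, both terms are zero. Otherwise $P|\eta|\le3$ on the ball by \eqref{nofail}, and $|\chi-\chi(y)|\le N^{-7}$ there. This proves \eqref{comm}. Taking $m=N$ and $y=x$, and using \eqref{nofail} and \eqref{fail}, we get the bound on $A\chi$.

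Put
\[
\varphi^i:=\sum_{m<N}Q_i^mP\eta^i,\qquad\tilde\varphi^i:=\sum_{m<N}Q_i^mP(\chi\eta^i),
\]
and define
\[
\pi_r(x,y):=\chi(y)P(x,y)\Bigl[w_y-\sum_iv_y^i\bigl(\varphi^i(x)-P\varphi^i(y)\bigr)\Bigr].
\]
The column sums are $\chi w$. If $\chi(y)>0$, then $|\varphi^i|\le1/2$ on $B(y,r)$ by \eqref{nofail} and \eqref{fail}. Since $v_y^1+v_y^2\le w_y$, we conclude that $\pi_r\ge0$.

To compute the row sums, let
\[
F(x,y):=\sum_iP(x,y)v^i_y\Bigl[\bigl(\tilde\varphi^i(x)-P\tilde\varphi^i(y)\bigr)-\chi(y)\bigl(\varphi^i(x)-P\varphi^i(y)\bigr)\Bigr].
\]
The column sums of $F$ vanish, so its row sums are $\dv F$. Telescoping gives $\sum_iH_i\tilde\varphi^i=P(\chi\eta)-A\chi$. Hence the row sums of $\pi_r$ are
\[
P(\chi w)-\sum_iH_i\tilde\varphi^i+\dv F=\chi+A\chi+(P\chi-\chi)+\dv F.
\]
By \eqref{comm}, $|F|\le6N^{-6}P$. Lemma~\ref{cost} shows that the last two terms have costs at most $Cr^2N^{-9}$ and $CrN^{-6}$, respectively.
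\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}]
Let $\pi':=\sum_{r\ge r_1}\pi_r$. Its column sums are $w$. By Lemma~\ref{induct}(a) and the Cauchy--Schwarz inequality,
\[
\tail_{\pi'}(r)\le\BE\Bigl[w_e\sum_{s>r}\chi_s(e)\Bigr]\le Ce^{-cb_r},\qquad r\ge r_1.
\]
By Lemma~\ref{near}, its row sums differ from $1+\sum_rA_r\chi_r$ by a function of cost at most $C\sum_nN_n^{-4}$. It remains to bound the cost of $\sum_rA_r\chi_r$.

Let $g_n:=R_n\bar\alpha_n$, so that $g_0=0$, and let $n\ge1$. If $x\in\cZ_{r_{n+1}}$, then $\bar\alpha_n$ vanishes on $B(x,L_{n+1})$, and so $g_n(x)=0$. Otherwise neither inequality in \eqref{test} holds at $x$ for generation $n+1$, and the Lipschitz property of $\bar\alpha_n$ gives
\[
|g_n(x)|\le|R_n1(x)|+2N_n^3N_{n+1}^{-9}\,|R_n|1(x)\le2N_{n+1}^{-4}.
\]
Next let $h_n:=(S_n-M_n)\bar\alpha_n$. By \eqref{recursion},
\[
h_n=g_{n-1}+\sum_{r\in I_n}A_r\chi_r-M_n\bar\alpha_n,\qquad g_n=P_{N_n^3}h_n.
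\]
Thus $\|h_n\|_\infty\le3N_n^{-4}$ by Lemmas~\ref{induct}(b) and \ref{near}. Summing over $n$, and using that $g_n\to0$ uniformly, we obtain
\[
\sum_{r\ge r_1}A_r\chi_r=\sum_{n\ge1}\bigl(h_n-P_{N_n^3}h_n\bigr)+\sum_{n\ge1}M_n\bar\alpha_n.
\]
By Lemma~\ref{cost}(b), the $n$th term of the first sum has cost at most $CN_n^{-1}$. The kernel $M_n(x,y)\bar\alpha_n(y)$ has vanishing column sums, so its divergence is $M_n\bar\alpha_n$. By Lemma~\ref{cost}(a) this has cost at most $CN_n^2\|M_n\|\le CN_n^{-3}$.

Altogether the row sums of $\pi'$ differ from one by a function of cost at most $C\sum_nN_n^{-1}$, which is less than one for large $N_1$. Lemma~\ref{correct} gives a transport rule with $\tail_\pi(r+1)\le\tail_{\pi'}(r)$. Since $b_{r+1}\le\Lambda b_r$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
A transient group is covered by Theorem~\ref{poly} or by Theorem~\ref{super}. With Lemma~\ref{char}, this shows that (i) implies (iii). As $b_r>r$, (iii) implies (ii). A recurrent group has at most quadratic growth, so (ii) implies (i) by Proposition~\ref{recurrent}.
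\end{proof}

\section{Unbiased shifts without extra randomness}\label{sfactor}

In this section $G$ is transient. We first upgrade the bound on the mass sent far away to a bound on the support. This step does not require $f$ to be integer-valued.

\begin{lemma}\label{support}
There is a transport rule $\pi_0$, a function of $X$, whose rows and columns almost surely have finite support, and such that
\begin{equation}\label{supp}
\BP\{\pi_0(e,y)>0\text{ for some }|y|>r\}\le Ce^{-cb_r}.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{main1}, Lemma~\ref{char} and \eqref{length}, there is a transport rule $\pi$, a function of $X$, with $\BE\pi(e,h)\le C\exp(-2c_1b_{|h|})$ for some $c_1>0$. Let $a(h):=\delta\exp(-c_1b_{|h|})$, with $\delta>0$ so small that $2\Lambda\sum_h|h|a(h)\le1$. Call the pair $(x,xh)$ \emph{heavy} if $\pi(x,xh)>a(h)$. By Markov's inequality this has probability at most $C\exp(-c_1b_{|h|})$.

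Let $F$ be the restriction of $\pi$ to the pairs that are not heavy. Move the mass $F(x,y)$ from the entry $(x,y)$ of $\pi$ to the entry $(y,y)$. The new kernel has column sums $w$ and row sums $1-\dv F$, and it is supported on the diagonal and the heavy pairs. By Lemmas~\ref{cost}(a) and \ref{correct}, there is a transport rule $\pi_0$ such that $\pi_0(x,y)>0$ only if, for some $x'\in B(x,1)$, either $x'=y$ or $(x',y)$ is heavy. A union bound and the Borel--Cantelli lemma give the assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The transport rule $\pi_1:=P_1\pi_0$ has all the properties in Lemma~\ref{support}. Form a bipartite graph $\mathcal H$ whose vertices are the \emph{sites} $x\in G$ and the \emph{slots} $(y,k)$ with $1\le k\le w_y$. Join $x$ to $(y,k)$ if $\pi_1(x,y)>0$. This graph is locally finite, and $\pi_1(x,y)/w_y$ is a fractional perfect matching with values in $(0,1/b_1]$.

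Since $\mu$ is not a point mass, $G$ acts essentially freely on the space of configurations. Thus $\mathcal H$ defines a measure-preserving bipartite graphing. Its two sides are the configurations $X$ and the pairs $(X,k)$ with $k\le w_e$. Both sides have measure one, and we write $m$ for the measure on either side.

It suffices to find a measurable perfect matching of this graphing. Such a matching is a transport rule with values in $\{0,1\}$ that is a function of $X$ and is supported where $\pi_1>0$. By Lemma~\ref{char} and \eqref{supp} for $\pi_1$, it gives the required shift.

\emph{Amenable groups.} By a theorem of Bowen, Kun and Sabok \cite{BKS}, a hyperfinite, one-ended, locally finite bipartite graphing has a measurable perfect matching, up to a null set, if it carries a measurable fractional perfect matching with all values in $(0,1)$; see also \cite{Tim}. Our graphing is hyperfinite by the Ornstein--Weiss theorem \cite{OW}.

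Any two sites at distance one are adjacent to a common slot, so $\mathcal H$ is connected. By local finiteness, deleting finitely many vertices of $\mathcal H$ destroys only finitely many of these connections. A transient amenable group has one end, since groups with two ends are virtually $\Z$ and groups with infinitely many ends are non-amenable. Hence $\mathcal H$ has one end, and the theorem applies.

\emph{Non-amenable groups.} We follow \cite{LN}. Let $A$ be a measurable set of sites, let $A^+$ be its neighbourhood of radius one in $G$, and let $\mathcal N(A)$ be the set of slots adjacent to $A$. The Bernoulli shift has a spectral gap \cite{LN}, so $m(A^+)\ge m(A)+c\,m(A)(1-m(A))$ for some $c\in(0,1)$. The rule $\pi_0$ sends all the mass of $A^+$ into $\mathcal N(A)$. Therefore
\begin{equation}\label{expand}
m(\mathcal N(A))\ge m(A)+c\,m(A)(1-m(A)).
\end{equation}

Starting from the empty matching, construct measurable matchings $\mathcal M_k$ without augmenting paths of length at most $2k+1$, as in \cite{EL}. To obtain $\mathcal M_k$ from $\mathcal M_{k-1}$, colour the paths of length at most $2k+1$ measurably with countably many colours, so that intersecting paths have different colours. Run through the colours, visiting each infinitely often, and switch all augmenting paths of the current colour. Each switch matches a new site nearby, so every vertex is affected only finitely often. If $\delta_k$ denotes the measure of the sites left unmatched by $\mathcal M_k$, then the sites affected in stage $k$ have measure at most $(k+1)\delta_{k-1}$.

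Let $A_0$ be the set of sites unmatched by $\mathcal M_k$, and put $A_{i+1}:=A_0\cup\mathcal M_k(\mathcal N(A_i))$. For $i\le k$ all slots in $\mathcal N(A_i)$ are matched. Hence $m(A_{i+1})\ge m(\mathcal N(A_i))$, and $m(A_k)\le1-\delta_k$. By \eqref{expand}, the ratio $m(A_i)/(1-m(A_i))$ grows by a factor of at least $1+c$ in each step. It follows that $\delta_k\le(1+c)^{-k/2}$. By the Borel--Cantelli lemma, the matchings $\mathcal M_k$ stabilise almost everywhere to a perfect matching.
\end{proof}

\section{Poisson processes on covering manifolds}\label{smanifold}

\begin{proof}[Proof of Theorem~\ref{main3}]
Fix $o\in M$ and a Borel fundamental domain $D\subset B_M(o,\delta)$. Put $a:=4\delta$ and
\[
|h|:=\lceil\dist_M(o,ho)/a\rceil,\qquad h\in G.
\]
This is symmetric and subadditive, vanishes only at $e$, and has finite balls. To check \eqref{length}, note that every point of $M$ is within $\delta$ of the orbit $Go$. Cutting a geodesic from $o$ to $ho$ into $2|h|$ equal pieces gives $B_r\subset B_1^{2r}$. Cutting it at distance $ar-\delta$ from $o$ gives $B_{r+1}\subset B_rB_2$. So $|\cdot|$ is a length function.

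The configurations $X_y:=y^{-1}(\Pi\cap yD)$ are i.i.d. The weights $w_y:=\Pi(yD)/\vol D$ have mean one and exponential moments. Let $\pi_0$ be the transport rule of Lemma~\ref{support}. Fix a Borel map $D\to[0,1)$ that sends normalised volume to Lebesgue measure, and an enumeration of $G$. These allow us to split each $xD$, measurably and equivariantly, into finitely many pieces. We take one piece of volume
\[
\frac{\pi_0(x,y)\vol D}{\Pi(yD)}
\]
for each $y$ with $\pi_0(x,y)>0$ and each point of $\Pi\cap yD$. Let $\tau$ map each piece to its point. Every point then receives volume $w_y\vol D/\Pi(yD)=1$.

If $z\in xD$ and $\tau(z)\in yD$, then $\pi_0(x,y)>0$ and $\dist_M(z,\tau(z))\le a\dist(x,y)+2\delta$. Moreover, $\vol B_M(z,ar)\le b_{r+1}\vol D$ for integers $r\ge0$. The tail bound now follows from \eqref{supp} and \eqref{length}.
\end{proof}

The bound in Theorem~\ref{main3} is optimal up to the constants, since $B_M(z,r)$ contains no point of $\Pi$ with probability $\exp(-\vol B_M(z,r))$.

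\end{document}
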